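\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Closeness Testing at Every Confidence Level\\ and Memory Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Diakonikolas, Valiant and Valiant found the number of samples needed to decide, with constant error probability, whether two distributions on $n$ points are equal or $\eps$-far in $\ell_1$. We determine, up to absolute constants, how this number depends jointly on the error probability $2^{-L}$ and on the number $S$ of bits that a one-pass tester may keep. It is
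\[
\Theta\left(\frac{n^{2/3}L^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nL}+L}{\eps^2}
+\frac{n}{\eps^2}\Big(\sqrt{\frac Lk}+\frac Lk\Big)\right),
\qquad k=\frac{S}{\log(2+\eps^{-4}\min\{1,L/S\})},
\]
as soon as $S$ exceeds a constant multiple of $\log(nL/\eps)$. Thus the cost of confidence changes from $\sqrt L$ to $L$ at a point set by the memory. The lower bound beyond that point comes from a variance inequality for streaming algorithms conditioned on a rare output.
\end{abstract}

\section{Introduction}

Two sources emit independent samples from unknown distributions $p$ and $q$ on $n$ points. A \emph{closeness tester} must answer EQUAL if $p=q$, and DIFFERENT if $\|p-q\|_1\ge\eps$. Chan, Diakonikolas, Valiant and Valiant~\cite{CDVV} proved that the number of samples needed for error probability $1/3$ is $\Theta(\max\{n^{2/3}/\eps^{4/3},n^{1/2}/\eps^2\})$.

Their theorem leaves two resources out of account. One is confidence, since we may want an error probability $\delta$ far below $1/3$. The other is memory, since their tester stores a count for every observed element. The cost of confidence is known when memory is free. Under a memory bound, the only method we know from the literature is to repeat a constant-error tester $\log(1/\delta)$ times, and this turns out to be wasteful.

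\smallskip
\emph{We give matching upper and lower bounds in all four parameters: domain size, distance, error probability and memory. No logarithmic factor is lost.}

\medskip
\noindent{\bf Related Work.}
Batu et al.~\cite{BFR} introduced the problem. The lower bound of~\cite{CDVV} builds on~\cite{Pan,Val}. Diakonikolas, Gouleakis, Kane, Peebles and Price~\cite{DGKPP} found the optimal dependence on $\delta$ with unlimited memory. Their bound is the first two terms of the formula in the abstract.

Diakonikolas, Gouleakis, Kane and Rao~\cite{DGKR} studied testers with $S$ bits of memory and constant error. For closeness, they showed that $O(n\sqrt{\log n}/(\eps^2\sqrt S))$ samples suffice in a range of $S$. Their lower bounds come from uniformity testing. They are $\Omega(n/(\eps^2S))$ in general and $\Omega(n\log n/(\eps^4S))$ in a restricted range. Canonne and Yang~\cite{CY} simplified and extended the algorithms, and asked for lower bounds that match in all regimes.

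Andoni, Malkin and Nosatzki~\cite{AMN} proved that two parties, one holding $m$ samples of $p$ and the other $m$ samples of $q$, need $\tilde\Theta(n^2/m^2)$ bits of communication for constant $\eps$. That lower bound does not cover a stream in which the sources are interleaved. Berg, Ordentlich and Shayevitz~\cite{BOS} studied memory when samples are unlimited. Recent memory bounds for other statistical problems include~\cite{GHPS,WWD}.

\medskip
\noindent{\bf Notation.}
A tester with $m$ samples and $S$ bits reads $m$ independent pairs, each made of one sample of $p$ and one of $q$. It starts in a fixed state $W_0$. Its state $W_t\in\{0,1\}^S$ is an arbitrary function of $t$, $W_{t-1}$, the $t$th pair and fresh coins. Its answer is a function of $W_m$. Its error is the largest probability of a wrong answer, over all $p=q$ and all $\|p-q\|_1\ge\eps$. We call the answer DIFFERENT a rejection.

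Throughout, $n\ge2$, $0<\eps\le1$ and $0<\delta\le1/3$. The symbols $c,C$ denote positive absolute constants that may change from line to line. We write $\log$ for the binary logarithm and measure information in nats. An unmarked norm is the $\ell_2$ norm.

\medskip
\noindent{\bf Our Results.}
Define
\[
F(n,\eps,L,k)=\frac{n^{2/3}L^{1/3}}{\eps^{4/3}}+\frac{\sqrt{nL}+L}{\eps^2}
+\frac{n}{\eps^2}\Big(\sqrt{\frac Lk}+\frac Lk\Big).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $L=\log(1/\delta)$ and $S\ge C\log(nL/\eps)$, and put
\[
k=\frac{S}{\log(2+\eps^{-4}\min\{1,L/S\})}.
\]
Then $\Theta(F(n,\eps,L,k))$ samples are necessary and sufficient for closeness testing with $S$ bits and error $\delta$.
\end{theorem}

The condition on $S$ asks, up to a constant factor, for room to hold one sample and to count the samples, as in~\cite{CY}. Letting $S\to\infty$ gives the sample bounds of~\cite{CDVV} and~\cite{DGKPP}, neither of which is used in the proof. Setting $\delta=1/3$ answers the question of~\cite{CY} for closeness testing.

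To see the gain over repetition, fix $\eps$ and take $\delta=2^{-S}$ with $S\le n$. Then $\Theta(n)$ samples are necessary and sufficient, while repeating even an optimal constant-error tester takes $\Omega(n\sqrt S)$. For smaller $\delta$, repeating our tester is optimal.

The lower bound is most easily read as a bound on the error exponent.

\begin{theorem}\label{thm:lb}
Let $S\ge\log(n/\eps)$ and $\rho=\eps^2m/n$. Every tester with $m$ samples, $S$ bits and error $\delta$ satisfies
\[
\log\frac1\delta\le C\min\Big\{n,\ m,\ \frac{S}{\log(2+\min\{m/n,\eps^{-2}\})}\Big\}\cdot\min\{\rho,\rho^2\}.
\]
\end{theorem}

\noindent{\bf The approach.}
The tester hashes part of the domain into buckets, takes a majority vote in each bucket twice, and counts agreements. A vote with $K$ ballots costs $O(\log 2K)$ bits, which explains the logarithm in $k$. Hashing and subsampling the domain appear in~\cite{DGKR,CY}. Using one half of the data to choose signs for the other half is in the spirit of~\cite{GHP}. Random hashing fails too often when $p-q$ is concentrated on few elements, and there we use expanders as in~\cite{BGIKS}.

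For $\rho\le1$, the lower bound controls the divergence of the alternative from the null one sample at a time, following~\cite{DGKR}. The logarithmic factor comes from summing information over time scales, an idea due to Braverman, Garg and Woodruff~\cite{BGW} for the coin problem. We apply it to Fisher information, whose use under information constraints goes back at least to~\cite{BHO}.

For large $\rho$ this divergence bound loses a factor $\log(1/\eps)$. Informally, a tester that has learned the sign of $p_i-q_i$ can keep it in one bit and exploit it forever. We therefore study the other type of error, and show that no tester can make false acceptances too rare. This requires following the tester \emph{conditioned on accepting}, an event that may be exponentially unlikely. Proposition~\ref{prop:deficit} is the tool for this.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:ub} describes the tester. Section~\ref{sec:deficit} proves the variance inequality, and Section~\ref{sec:lb} proves the lower bounds. The appendix constructs a family of hash functions.

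\medskip
\noindent{\bf Remark.}
The lower bounds hold even if the tester has a free read-only random string. The tester of Theorem~\ref{thm:main} needs no such string. However, its hash functions come from the probabilistic method, so it is non-uniform, and we make no claim about its running time. We treat one pass only.

\section{Closeness testing in small space}\label{sec:ub}

The main component of the tester is the following procedure.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
Input: positive integers $R$, $K$ and $b\le g$, with $K$ odd, and a threshold $\tau$.
\begin{enumerate}
\item Set $Z=0$. Repeat the following round $R$ times, independently.
\begin{enumerate}
\item Choose $f:[n]\to[g]$ and $\chi:[n]\to\{\pm1\}$ uniformly at random. A \emph{ballot} is a pair (bucket, vote). With probability $1/4$ it is $(f(i),\chi(i))$ for a fresh $i\sim p$. With probability $1/4$ it is $(f(i),-\chi(i))$ for a fresh $i\sim q$. Otherwise it is uniform on $[g]\times\{\pm1\}$.
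\item Draw $\Poi(8Kg)$ ballots. For each $a\le b$, let $U_a$ be the majority of the first $K$ votes in bucket $a$, or $0$ if there are fewer than $K$.
\item Repeat (b) with the same $f,\chi$ to get $U'_a$. Add $\sum_{a\le b}U_aU'_a$ to $Z$.
\end{enumerate}
\item Output DIFFERENT if $Z>\tau$, and EQUAL otherwise. If more than $32RKg$ ballots are called for in total, stop and output EQUAL.
\end{enumerate}
}}
\medskip

We measure memory by
\[
\Phi(\eps,L,k)=k\log(2+\eps^{-4}\min\{1,L/k\}),
\]
which is increasing in $k$ and at least $k$. The upper bound in Theorem~\ref{thm:main} will follow from the next statement.

\begin{proposition}\label{prop:ub}
For all positive integers $L,k$ there is a closeness tester with error $2^{-L}$ that uses $O(F(n,\eps,L,k))$ samples and $O(\Phi(\eps,L,k)+\log(nL/\eps))$ bits.
\end{proposition}

Write $x=p-q$. We first handle the case in which many coordinates of $x$ exceed a known level.

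\begin{lemma}\label{lem:flat}
Let $h\le n$, $L$ and $k$ be positive integers, and let $0<\eta\le1$. Given a free random string, one can distinguish $p=q$ from the case that $|x_i|\ge\eta/h$ for at least $h$ indices $i$, with error $2^{-L}$, using $O(F(h,\eta,L,k))$ samples and $O(\Phi(\eta,L,k)+\log(nL))$ bits.
\end{lemma}

\begin{proof}
We first analyze the procedure for any $b\le g\le h$. Put $\gamma=\min\{1,Kg\eta^2/h\}$, and ignore the cap on the number of ballots for now.

Given $f$ and $\chi$, a ballot lands in bucket $a$ with probability $w_a$, and its vote then has mean $\beta_a$, where
\[
w_a=\frac1{2g}+\frac14\sum_{f(i)=a}(p_i+q_i),\qquad
\beta_a=\frac1{4w_a}\sum_{f(i)=a}\chi(i)x_i.
\]
Given the hash functions of all rounds, the variables $U_a,U'_a$ are independent, by Poissonization. The conditional mean of $U_aU'_a$ is $(\E U_a)^2\ge0$, and it is $0$ if $p=q$.

The number of votes in a bucket is Poisson with mean at least $4K$, so it reaches $K$ with probability at least $1/2$. The mean of the majority of $K$ independent votes of mean $\beta$ is odd and increasing in $\beta$. Its derivative is
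\[
K\binom{K-1}{(K-1)/2}2^{1-K}(1-\beta^2)^{(K-1)/2},
\]
which is at least $c\sqrt K$ for $\beta^2\le1/K$. Hence
\begin{equation}\label{eq:vote}
(\E U_a)^2\ge c\min\{1,K\beta_a^2\}.
\end{equation}

Now let $H$ be a set of $h$ indices with $|x_i|\ge\eta/h$. A bucket receives at least $h/(2g)$ elements of $H$ with probability at least $1/8$, by the Paley--Zygmund inequality and $h\ge g$. It has $w_a>40/g$ with probability at most $1/40$, by Markov's inequality. The indicators $\one[f(i)=a]$ are negatively associated, so Hoeffding's bound applies to sums of bounded nondecreasing functions of disjoint sets of them~\cite{DR}. Apply it to each of the two events separately. Except with probability $2e^{-cRb}$, at least $Rb/20$ of the $Rb$ tracked buckets receive at least $h/(2g)$ elements of $H$ and have $w_a\le40/g$.

Given the maps $f$, the signs in different buckets are independent. The fourth moment of a Rademacher sum is at most three times its squared variance. So, by Paley--Zygmund again, each of these buckets satisfies
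\[
\Big|\sum_{f(i)=a}\chi(i)x_i\Big|\ge\frac12\sqrt{\frac h{2g}}\cdot\frac\eta h
\]
with probability at least $3/16$. In that case $|\beta_a|\ge c\eta\sqrt{g/h}$. Except with a further probability $e^{-cRb}$, at least $Rb/200$ buckets do so. By~\eqref{eq:vote}, the conditional mean of $Z$ is then at least $c_1Rb\gamma$, for an absolute constant $c_1>0$.

Take $\tau=c_1Rb\gamma/2$. By Hoeffding's inequality, the error in either case is at most $Ce^{-cRb\gamma^2}$. The cap is twice the expected number of ballots, so it adds at most $e^{-cRKg}\le e^{-cRb}$. The procedure uses $O(RKg)$ samples and $O(b\log(2K)+\log(2Rb))$ bits.

It remains to choose the parameters. Put $y=h^{2/3}L^{1/3}\eta^{-4/3}\ge1$ and
\[
b=\min\{k,h,\lceil y\rceil\},\qquad
\nu=\eta^{-2}\min\{1,\sqrt{L/b}\},\qquad
g=\min\{h,\max\{b,\lceil\nu h\rceil\}\}.
\]
Let $K$ be the least odd integer that is at least $\nu$, and let $R=\lceil C\max\{1,L/b\}\rceil$. Then $Kg\ge\nu h$, so $\gamma^2\ge\min\{1,L/b\}$ and $Rb\gamma^2\ge CL$. The error is at most $2^{-L}$ if $C$ is large.

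We also have $Kg=O(\nu h)$. This is clear if $\nu\ge1$. If $\nu<1$, then $K=1$ and $\nu h=y^{3/2}/\sqrt b\ge2^{-3/2}b$, which gives the claim. So the number of samples is
\[
O\Big(\frac h{\eta^2}\Big(\sqrt{\frac Lb}+\frac Lb\Big)\Big).
\]
This is $O(F(h,\eta,L,k))$ if $b=k$ or $b=h$. Otherwise $y\le b<h$, which forces $L\le h$ and hence $L\le y\le b$. The bound is then $O(y)$. Finally, $b\log(2K)=O(\Phi(\eta,L,b))$ and $b\le k$.
\end{proof}

Call $x$ \emph{$L$-concentrated} if its $L$ largest coordinates in absolute value carry at least $0.9\|x\|_1$.

\begin{lemma}\label{lem:conc}
Let $L\le n$ be a positive integer. One can distinguish $p=q$ from the case that $x$ is $L$-concentrated and $\|x\|_1\ge\eps$, with error $2^{-L-5}$, using $O(\sqrt{nL}/\eps^2)$ samples and $O(L\log(2/\eps)+\log n)$ bits.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hash} in the appendix gives fixed maps $f_1,\dots,f_d:[n]\to[2^{20}L]$, with $d=O(\log(2n/L))$. In the second case, one of them sends $p$ and $q$ to distributions at $\ell_1$ distance at least $\eps/2$.

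For each map in turn, take $m_0=C(L+\log d)/\eps^2$ fresh samples and form the two empirical distributions of their images. Reject if these are ever more than $\eps/4$ apart. By Hoeffding's inequality and a union bound over subsets of the range, each empirical distribution is within $\eps/10$ of the truth, except with probability $2^{-L-6}/d$. This gives the error bound.

The number of samples is $dm_0=O(d^2L/\eps^2)=O(\sqrt{nL}/\eps^2)$. A histogram takes $\log\binom{m_0+2^{20}L}{m_0}=O(L\log(2/\eps)+\log d)$ bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
We may assume $k\le n$, since replacing a larger $k$ by $n$ at most doubles $F$. Suppose first that $L\le k$, and allow a free random string.

For each $j\ge1$ with $n2^{-j}>L/2$, put $t_j=2^{j/20}$ and
\[
h_j=\lceil n2^{-j}\rceil,\qquad \eta_j=\frac{\eps}{300t_j},\qquad
L_j=L+j+5,\qquad k_j=\lceil k/t_j\rceil.
\]
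Run the test of Lemma~\ref{lem:conc}, and then the test of Lemma~\ref{lem:flat} with each of these parameter sets. Use fresh samples each time and reuse the memory. Reject if any test rejects. When $p=q$, the error is at most $2^{-L-4}$.

Suppose $\|x\|_1\ge\eps$. If $x$ is $L$-concentrated, Lemma~\ref{lem:conc} applies. Otherwise let $x^*_1\ge x^*_2\ge\cdots$ be the sorted values $|x_i|$. The interval $(n2^{-j},n2^{1-j}]$ contains at most $h_j$ integers, each at least $h_j$. Therefore
\[
\eps/10\le\sum_{i>L}x_i^*\le\sum_jh_jx^*_{h_j}.
\]
Since $\sum_j\eta_j<\eps/10$, some $j$ has $x^*_{h_j}\ge\eta_j/h_j$, and Lemma~\ref{lem:flat} applies. In both cases the error is at most $2^{-L-4}$.

\emph{Resources.} We have $L/2\le h_j\le3n2^{-j}$ and $L_j\le Ct_jL$. Hence
\[
F(h_j,\eta_j,L_j,k_j)\le Ct_j^4F(h_j,\eps,L,k)\le Ct_j^42^{-j/2}F(n,\eps,L,k).
\]
The sum over $j$ is $O(F(n,\eps,L,k))$. For the memory,
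\[
\Phi(\eta_j,L_j,k_j)\le k_j\big(\Phi(\eps,L,k)/k+Cj\big)=O(\Phi(\eps,L,k)+\log n),
\]
because $k_j\le k$ and $jk_j\le jk/t_j+j$. Also $L\log(2/\eps)\le C\Phi(\eps,L,L)\le C\Phi(\eps,L,k)$.

\emph{Removing the random string.} We use Newman's argument~\cite{New}. Let $m$ be the number of samples and $\delta'=2^{-L-4}$. The set of equal pairs and the set of $\eps$-far pairs each contain a $(\delta'/m)$-net in $\ell_1$ of size at most $(Cm/\delta')^{2n}$. Moving $(p,q)$ to the net changes any tester's error by at most $\delta'$.

Draw a list of $\lceil Cn\log(m/\delta')/\delta'\rceil$ random strings. By a Chernoff bound and a union bound, some list has average error at most $2\delta'$ at every point of both nets. Fix such a list. The tester picks an entry at random and stores its index. This costs $O(L+\log(n/\eps))$ bits, which is within the budget since $L\le k$. The error is now at most $3\delta'\le2^{-L-2}$.

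\emph{The case $L>k$.} Run the tester for $L=k$ independently $R=2\lceil L/k\rceil+1$ times and take the majority. The error is at most $2^R(2^{-k-2})^{R/2}\le2^{-L}$. Each run uses $F(n,\eps,k,k)=O(n/\eps^2)$ samples, up to a constant, so the total is $O(nL/(k\eps^2))$. The memory bound holds because $\Phi(\eps,k,k)=\Phi(\eps,L,k)$.
\end{proof}

\section{Variance under a rare output}\label{sec:deficit}

We will repeatedly use the Donsker--Varadhan inequality,
\begin{equation}\label{eq:dv}
\E_\mu\varphi\le\KL(\mu\|\nu)+\ln\E_\nu e^{\varphi}.
\end{equation}

Let $Z_1,\dots,Z_m$ be independent with law $P$ on a finite set. Suppose that $Z_u$ determines, by a fixed rule, an index $I_u\in[N]$ and a weight $\xi_u\in[-1,1]$. Suppose that $I_u$ is uniform and $\E_P[\xi_u\mid I_u]=0$. With $e_i$ the $i$th basis vector, put
\[
X_u=\xi_ue_{I_u},\qquad D_{a,b}=\sum_{a<u\le b}X_u.
\]
A deterministic algorithm with $S$ bits reads the $Z_u$ and has states $W_t$. Let $A$ be an event determined by $W_m$, of probability $e^{-\Lambda}>0$. Let $Q$ be the law of the stream conditioned on $A$.

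\emph{In this section, expectations and information quantities are under $Q$ unless marked otherwise.} Define
\[
B_{a,b}=\E[D_{a,b}\mid W_a,W_b],\qquad
\Delta(a,b)=\E\sum_{a<u\le b}\xi_u^2-\E\|D_{a,b}-B_{a,b}\|^2.
\]
Thus $\Delta(a,b)$ measures the variance that the walk loses once we know $A$ and the two end states.

\begin{proposition}\label{prop:deficit}
For every integer $R\ge1$ with $16^RN\le m$,
\[
\Delta(0,m)\le C\Big(\frac{mS}{NR}+64^R\Lambda\Big).
\]
\end{proposition}

Under $Q$ the samples are dependent, but a Markov property survives. Given the states at any fixed set of times, the probability of a stream factors over the blocks between those times. So these blocks are conditionally independent, and the law of a block between two such times depends only on its two end states.

\begin{lemma}\label{lem:sub}
For $a\le b\le t$ we have $\Delta(a,t)\le\Delta(a,b)+\Delta(b,t)$.
\end{lemma}

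\begin{proof}
Conditioning on $W_b$ in addition to $W_a,W_t$ can only lower the mean squared residual of $D_{a,t}$. Given the three states, $D_{a,b}$ and $D_{b,t}$ are independent, with means $B_{a,b}$ and $B_{b,t}$. So their residual variances add.
\end{proof}

Two budgets control $\Delta$. The first is the cost of conditioning. Let $\kappa_u$ be the expected divergence from $P$ of the law of $Z_u$ given $Z_{<u}$, and put $\Lambda_{a,b}=\sum_{a<u\le b}\kappa_u$. By the chain rule, $\Lambda_{0,m}=\Lambda$.

The second is the memory. For $a\le b\le t$, let
\[
J(a,b;t)=I(Z_{(a,b]};W_t\mid Z_{\le a})=H(W_t\mid Z_{\le a})-H(W_t\mid Z_{\le b}).
\]
For fixed $t$, these quantities sum to at most $S$ over disjoint intervals. Put $J_0(t)=J(t-N,t;t)$, and $J_j(t)=J(t-16^jN,\,t-16^{j-1}N;\,t)$ for $j\ge1$. Set $J_j(t)=0$ if $t<16^jN$. Then
\begin{equation}\label{eq:budget}
\sum_jJ_j(t)\le S.
\end{equation}

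For a fixed vector $v$ with $\lambda\|v\|_\infty\le1$, we have
\begin{equation}\label{eq:mgf}
\ln\E_Pe^{\lambda\langle v,X_u\rangle}\le\frac1N\sum_i(\cosh(\lambda v_i)-1)\le\frac{\lambda^2\|v\|^2}N.
\end{equation}
The law of $Z_{(a,b]}$ given $(Z_{\le a},W_t)$ has expected divergence $J(a,b;t)+\Lambda_{a,b}$ from $P^{\otimes(b-a)}$. Let $v$ be a function of $(Z_{\le a},W_t)$, let $\lambda>0$, and suppose $\lambda\|v\|_\infty\le1$. Then~\eqref{eq:dv} and~\eqref{eq:mgf} give
\begin{equation}\label{eq:transport}
\E\langle v,D_{a,b}\rangle\le\frac{J(a,b;t)+\Lambda_{a,b}}\lambda+\lambda\,\frac{b-a}N\,\E\|v\|^2.
\end{equation}

For the next two lemmas, fix an integer $s\ge1$ and put $\ell=16^s$ and $M=\ell^{3/4}$. Let $v_{a,t}$ be $B_{a,t}$ with every coordinate clipped to $[-M,M]$. Define
\[
Y(a,t)=\E\langle v_{a,t},D_{a,t}\rangle=\E\langle v_{a,t},B_{a,t}\rangle\ge\E\|v_{a,t}\|^2.
\]

\begin{lemma}\label{lem:clip}
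If $t-a\le\ell N$, then $Y(a,t)\le8\ell(S+\Lambda_{a,t})$. If $t-a=\ell N$, then
\[
Y(a,t)\le8\ell\Big(\sum_{j=0}^s2^{j-s}J_j(t)+\Lambda_{a,t}\Big).
\]
\end{lemma}

\begin{proof}
Put $t_{-1}=t$ and $t_j=\max\{a,t-16^jN\}$ for $0\le j\le s$. Apply~\eqref{eq:transport} to each block $(t_j,t_{j-1}]$, with $v=v_{a,t}$ and $\lambda_j=2^{s-j}/(4\ell)\le1/M$. Since $\sum_j16^j\lambda_j=\frac14\sum_j8^{j-s}\le\frac12$, adding the results gives
\[
Y(a,t)\le4\ell\sum_{j=0}^s2^{j-s}\big(J(t_j,t_{j-1};t)+\Lambda_{t_j,t_{j-1}}\big)+\tfrac12Y(a,t).
\]
Both claims follow.
\end{proof}

Conditioning can force one index to occur very often, so the unclipped vector $B_{a,t}$ may be huge. The next lemma shows that $\Delta$ is nevertheless controlled by the clipped vector.

\begin{lemma}\label{lem:window}
If $b-a\le\ell N$, then $\Delta(a,b)\le2Y(a,b)+C(\sqrt\ell\,S+\ell^{3/2}\Lambda_{a,b})$.
\end{lemma}

\begin{proof}
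Write $B_t=B_{a,t}$, $v_t=v_{a,t}$ and $V_t=B_t+X_{t+1}$. By the Markov property, $V_t=\E[D_{a,t+1}\mid W_a,W_t,Z_{t+1}]$. Hence $B_{t+1}=\E[V_t\mid W_a,W_{t+1}]$. By Pythagoras,
\begin{equation}\label{eq:pyth}
\E\|D_{a,t+1}-B_{t+1}\|^2-\E\|D_{a,t}-B_t\|^2=\E\|V_t\|^2-\E\|B_{t+1}\|^2.
\end{equation}

Let $\psi(y)=y^2$ for $|y|\le M$ and $\psi(y)=2M|y|-M^2$ otherwise. For a vector $y$, put $\Psi(y)=\sum_i\psi(y_i)$. The function $y^2-\psi(y)$ is convex. By Jensen's inequality, the right side of~\eqref{eq:pyth} is therefore at least $\E\Psi(V_t)-\E\Psi(B_{t+1})$.

Let $G_t$ be the set of $i$ with $|(B_t)_i|>M-1$. The function $\psi$ is convex, and quadratic on $[-M,M]$, so
\[
\Psi(V_t)\ge\Psi(B_t)+2\langle v_t,X_{t+1}\rangle+\xi_{t+1}^2-\one[I_{t+1}\in G_t].
\]
Sum over $a\le t<b$, using $B_a=0$ and $\Psi(B_b)\le2\langle v_b,B_b\rangle$. We obtain
\begin{equation}\label{eq:steps}
\Delta(a,b)\le2Y(a,b)+\sum_{t=a}^{b-1}\Big(-2\E\langle v_t,X_{t+1}\rangle+Q(I_{t+1}\in G_t)\Big).
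\end{equation}

Both $v_t$ and $G_t$ are determined by $Z_{\le t}$. Apply~\eqref{eq:dv} to the law of $Z_{t+1}$ given $Z_{\le t}$. Using~\eqref{eq:mgf} with $\lambda=\ell^{-3/2}$ gives
\[
-\E\langle v_t,X_{t+1}\rangle\le\ell^{3/2}\kappa_{t+1}+\ell^{-3/2}\,\E\|v_t\|^2/N.
\]
Using the indicator of $I_{t+1}\in G_t$ gives
\[
Q(I_{t+1}\in G_t)\le\kappa_{t+1}+(e-1)\,\E|G_t|/N,
\]
and $|G_t|\le\|v_t\|^2/(M-1)^2\le4\ell^{-3/2}\|v_t\|^2$. So the $t$th summand in~\eqref{eq:steps} is at most $3\ell^{3/2}\kappa_{t+1}+9\ell^{-3/2}Y(a,t)/N$. There are at most $\ell N$ summands. By Lemma~\ref{lem:clip}, their total is at most $3\ell^{3/2}\Lambda_{a,b}+72\sqrt\ell\,(S+\Lambda_{a,b})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deficit}]
Let $T=m/N$. Fix $1\le s\le R$ and $\ell=16^s$. Cut $[0,m]$ at the integers in a uniformly random residue class modulo $\ell N$. This produces at most $T/\ell$ windows of length $\ell N$ and at most two shorter ones. Each $t$ ends a full window with probability at most $1/(\ell N)$.

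Apply Lemma~\ref{lem:sub} to the partition, apply Lemmas~\ref{lem:clip} and~\ref{lem:window} to each window, and average over the residue class. This gives
\[
\Delta(0,m)\le C\Big(\frac1N\sum_{t=1}^m\sum_{j=0}^s2^{j-s}J_j(t)+\frac{TS}{4^s}+16^sS+64^s\Lambda\Big).
\]
Now sum over $s=1,\dots,R$. By~\eqref{eq:budget}, the first term sums to at most $2TS$. The next two sum to $O(TS)$, because $16^R\le T$. The last sums to $O(64^R\Lambda)$. Dividing by $R$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lb}

Fix a tester with $m$ samples, $S$ bits and error $\delta$. Put $L=\log(1/\delta)$ and $\rho=\eps^2m/n$. We begin with two standard facts.

First, suppose the tester rejects with probability at most $\delta$ in an experiment $P_0$, and with probability at least $0.6$ in an experiment $P_1$. Then its final states satisfy
\begin{equation}\label{eq:kl}
\KL(P_1^{W}\|P_0^{W})\ge cL.
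\end{equation}
By convexity, it suffices to bound this divergence from above for each fixing of the coins.

Second, let $Y$ have independent coordinates, each lying in an interval of length $\omega$. For any random variable $W$,
\begin{equation}\label{eq:subg}
\E\big\|\E[Y\mid W]-\E Y\big\|^2\le\frac{\omega^2}2\,I(Y;W).
\end{equation}
To see this, put $d=\E[Y\mid W]-\E Y$. Apply~\eqref{eq:dv} given $W$, with $\varphi=4\omega^{-2}\langle d,Y-\E Y\rangle$, and use Hoeffding's lemma.

\subsection{Fewer samples than elements}

We use the heavy and light elements of~\cite{BFR,Val,CDVV}, chosen independently as in~\cite{DK}.

\begin{proposition}\label{prop:sparse}
If $m\le n/8000$, then $L\le C\rho^2\min\{S+\log n,\,m\}$.
\end{proposition}

\begin{proof}
Put $\pi=800m/n\le1/10$ and $\beta=4\eps\pi$. Each $i\in[n]$ independently receives two rates $(\lambda_i^+,\lambda_i^-)$. With probability $\pi$ it is \emph{heavy}, with rates $(1/2,1/2)$. Otherwise it is \emph{light}. A light element has rates $(\beta/2,\beta/2)$ under $P_0$. Under $P_1$ it has rates $(\beta,0)$ or $(0,\beta)$, with equal probability.

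During the time interval $[0,1]$, events $(i,\pm)$ arrive as independent Poisson processes with these rates. Let $p$ and $q$ be $\lambda^+$ and $\lambda^-$, normalized. We feed the tester by waiting alternately for a $+$ event and a $-$ event, and answer EQUAL if time runs out. This is a streaming algorithm on the events with $S'=S+O(\log n)$ bits. Write $W_t$ for its state at time $t$.

Under $P_0$ we have $p=q$, so it rejects with probability at most $\delta$. Under $P_1$, Chebyshev's inequality shows that the following holds with probability at least $0.99$: the number of heavy elements is in $[\pi n/2,2\pi n]$, and there are at least $n/4$ light elements of each kind. Then each of $p,q$ puts mass at least $\frac{\beta n/4}{\beta n/4+\pi n}\ge\eps/2$ where the other vanishes, so $\|p-q\|_1\ge\eps$. Both total rates are at least $200m$, so time runs out with probability at most $0.01$. The rejection probability thus exceeds $0.6$, and~\eqref{eq:kl} applies.

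\emph{Growth of the divergence.} Fix the coins. Let $K_i(t)$ be the number of events of element $i$ up to time $t$, of either sign. We follow the pair $O_t=(W_t,K(t))$. Under $P_0$ the counts are sufficient for the rates, so
\[
\E_0[\lambda_i^\pm\mid O_t]=\E_0[\lambda_i^\pm\mid K(t)]=:\mu_i.
\]
Put $\mu_i^\pm=\E_1[\lambda_i^\pm\mid O_t]$. We claim that
\begin{equation}\label{eq:rate}
\KL(P_1^{O_1}\|P_0^{O_1})\le\sup_{0\le t\le1}\E_1\sum_{i,\pm}\frac{(\mu_i^\pm-\mu_i)^2}{\mu_i}.
\end{equation}
Divide $[0,1]$ into slots of length $\zeta$. The pair $O_{t+\zeta}$ is a function of $O_t$ and the ordered list of events in the slot. By the chain rule and $\KL\le\chi^2$, the divergence grows in this slot by at most the expected $\chi^2$-divergence between the two laws of the list given $O_t$.

Under $P_j$, a list $(a_1,\dots,a_r)$ has conditional probability
\[
\frac{\zeta^r}{r!}\,\E_j\big[e^{-\zeta\|\lambda\|_1}\lambda_{a_1}\cdots\lambda_{a_r}\mid O_t\big].
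\]
All rates are at most $1$, and under $P_0$ they are at least $\beta/2$. So lists with $r\ne1$ contribute $O(\zeta^2)$, and lists with $r=1$ contribute $\zeta\sum_{i,\pm}(\mu_i^\pm-\mu_i)^2/\mu_i+O(\zeta^2)$. The implied constants depend only on $n$ and $\beta$. Summing over slots and letting $\zeta\to0$ proves~\eqref{eq:rate}.

\emph{Bounding the rate.} Fix $t$, write $K=K(t)$, and let $X_i$ count the $+$ events of element $i$. Under $P_1$ the pair $(K,X)$ is sufficient for the rates. Hence
\[
\mu_i^+=\E_1[\gamma_i\mid W_t,K],\qquad\text{where }\gamma_i=\E_1[\lambda_i^+\mid K_i,X_i].
\]
Given $K$, the $\gamma_i$ are independent. The pair $(\lambda_i^++\lambda_i^-,K_i)$ has the same law in both experiments, and both are symmetric in the signs. So $\E_1[\gamma_i\mid K]=\mu_i$.

Given $K_i=r\ge1$ and $X_i$, at most one kind of light element is possible. The posterior probability $w$ that $i$ is light is at most its posterior odds, so
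\[
w\le\frac{\frac12(1-\pi)e^{-\beta t}\beta^r}{\pi e^{-t}2^{-r}}\le\frac{e(2\beta)^r}{2\pi}.
\]
We claim that, given $K_i$, the variable $\gamma_i$ lies in an interval of length $\omega=44\eps^2\pi$.
\begin{itemize}
\item If $K_i=0$, it is constant, so $\mu_i^+=\mu_i$.
\item If $K_i=1$, then $w$ does not depend on $X_i$ and $\gamma_i=(1-w)/2+w\beta X_i$. Here $w\beta\le e\beta^2/\pi\le\omega$.
\item If $K_i\ge2$, then $\gamma_i\in[(1-w)/2,1/2]$. Here $w/2\le e\beta^2/\pi\le\omega$.
\end{itemize}
Given only $K_i\ge1$ and its value, the odds that $i$ is light are at most $e\beta/\pi<11$. So $\mu_i\ge1/24$ for these $i$.

Apply~\eqref{eq:subg} given $K$, and argue in the same way for the $-$ sign. The expectation in~\eqref{eq:rate} is then at most $24\omega^2I(X;W_t\mid K)$. This information is at most $S'$. It is also at most
\[
H(X\mid K)\le\sum_i\E K_i\le(\pi+\beta)n\le4000m.
\]
Since $\omega=O(\rho)$, the proposition follows from~\eqref{eq:kl}.
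\end{proof}

\subsection{More samples than elements}

Let $N=\lfloor n/2\rfloor$. As in~\cite{Pan}, take $q$ uniform on $[N]\times\{\pm1\}$ and
\[
p_\theta(i,\sigma)=\frac{1+\sigma\theta_i}{2N},\qquad\text{so that}\qquad\|p_\theta-q\|_1=\frac{\|\theta\|_1}N.
\]
We count the samples of $q$ among the tester's coins. Write $Z_u=(I_u,\sigma_u)$ for the samples of $p_\theta$.

Let $\theta=0$ under $P_0$, and let $\theta$ be drawn from a prior under $P_1$. Under $P_0$, the sample $Z_{t+1}$ is uniform given $W_t$. Under $P_1$, its conditional law is $p_{\E[\theta\mid W_t]}$. The chain rule and $\KL\le\chi^2$ give
\begin{equation}\label{eq:chain}
\KL(P_1^W\|P_0^W)\le\frac1N\sum_{t<m}\E_1\big\|\E_1[\theta\mid W_t]\big\|^2.
\end{equation}
The first consequence is essentially the argument of~\cite{DGKR}.

\begin{proposition}\label{prop:simple}
For every $m$, we have $L\le C\rho\min\{S,n,n\rho\}$.
\end{proposition}

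\begin{proof}
Take $\theta$ uniform on $\{\pm\eps\}^N$. By~\eqref{eq:subg}, each summand of~\eqref{eq:chain} is at most $2\eps^2I(\theta;W_t)$. This information is at most $S$ and at most $N$. It is also at most $m\max_\theta\KL(p_\theta\|p_0)\le m\eps^2=n\rho$. Now use~\eqref{eq:kl}.
\end{proof}

For the next two propositions assume $\eps\le1/64$, and put $r_0=20\eps\le1/2$. Let $\vartheta$ be uniform on $[-1,1]^N$. Then
\[
\Pr[\|\vartheta\|_1<N/20]\le\frac{(N/20)^N}{N!}\le0.05.
\]
So $\theta=r_0\vartheta$ gives an $\eps$-far pair with probability at least $0.95$.

Put $\tau_i=(1-\vartheta_i^2)/2$. Integration by parts shows that, for smooth $\varphi$,
\begin{equation}\label{eq:stein}
\E[\vartheta_i\varphi(\vartheta)]=\E[\tau_i\,\partial_i\varphi(\vartheta)].
\end{equation}
The score of the $u$th sample is $y_ue_{I_u}$, where $y_u=\sigma_u/(1+\sigma_u\theta_{I_u})$. For $\|\theta\|_\infty\le1/2$ we have $|y_u|\le2$ and $\E_\theta[y_u\mid I_u]=0$.

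\begin{proposition}\label{prop:forward}
If $\eps\le1/64$ and $m\ge16n$, then $L\le C\rho^2S/\log(m/n)$.
\end{proposition}

\begin{proof}
Use the prior $\theta=r_0\vartheta$. The rejection probability under $P_1$ is at least $0.95\cdot2/3>0.6$, so~\eqref{eq:kl} applies. Fix the coins and put $\xi_u=\tau_{I_u}y_u/2$. Applying~\eqref{eq:stein} to $\Pr_\theta[W_t=w]$, for each $w$, gives
\[
\E_1[\theta\mid W_t]=2r_0^2\,\E_1[D_{0,t}\mid W_t].
\]
By Jensen's inequality,
\[
\E_1\|\E_1[\theta\mid W_t]\|^2\le4r_0^4\sup_\theta\E_\theta\|\E_\theta[D_{0,t}\mid W_t]\|^2.
\]
Fix $\theta$, and apply Proposition~\ref{prop:deficit} to the algorithm that freezes its state after time $t$. Take $A$ to be the sure event and $R=\lfloor\log_{16}(m/N)\rfloor$. Then $\Lambda=0$ and $\E_\theta\|D_{0,m}\|^2=\E_\theta\sum_u\xi_u^2$. Hence
\[
\E_\theta\|\E_\theta[D_{0,t}\mid W_t]\|^2=\Delta(0,m)\le CmS/(NR).
\]
By~\eqref{eq:chain}, the divergence is at most $C\eps^4m^2S/(N^2R)$.
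\end{proof}

The last bound uses the full strength of Section~\ref{sec:deficit}.

\begin{proposition}\label{prop:reverse}
If $\eps\le1/64$ and $\rho\ge1$, then $L\le C\big(1+\rho S/\log(1/\eps)\big)$.
\end{proposition}

\begin{proof}
Let $A$ be the event that the tester answers EQUAL. Apply Markov's inequality to each of the two error probabilities. This lets us fix the coins so that
\begin{equation}\label{eq:fixed}
\Pr\nolimits_0[A]\ge\frac13\qquad\text{and}\qquad
\E_\vartheta\Big[\one[\|\vartheta\|_1\ge N/20]\,\Pr\nolimits_{r_0\vartheta}[A]\Big]\le3\delta.
\end{equation}
The function $\Lambda(\theta)=-\ln\Pr_\theta[A]$ is finite and smooth for $\|\theta\|_\infty<1$. Put $G(r)=\E\Lambda(r\vartheta)$ for $0\le r\le r_0$. By~\eqref{eq:stein},
\[
G'(r)=r\,\E\sum_i\tau_i\,(\partial_i^2\Lambda)(r\vartheta).
\]

Fix $\vartheta$ and $\theta=r\vartheta$, and let $Q$ be the law of the stream under $p_\theta$ conditioned on $A$. The probability of a stream is a product of affine functions of $\theta$. Differentiating it twice gives
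\[
\partial_i^2\Lambda(\theta)=\E_Q\sum_{u:I_u=i}y_u^2-\Var_Q\Big(\sum_{u:I_u=i}y_u\Big).
\]
With $\xi_u=\sqrt{\tau_{I_u}}\,y_u/2$, it follows that
\[
\sum_i\tau_i\,\partial_i^2\Lambda(\theta)
=4\Big(\E_Q\sum_u\xi_u^2-\E_Q\|D_{0,m}-\E_QD_{0,m}\|^2\Big)\le4\Delta(0,m).
\]
The inequality holds because conditioning on $W_m$ lowers the residual variance.

Take $R=\lfloor\log_{64}(1/\eps)\rfloor\ge1$. Then $64^R\le1/\eps$ and $16^RN\le n/\eps^2\le m$. Applying Proposition~\ref{prop:deficit} and averaging over $\vartheta$, we get
\[
G'(r)\le Cr\Big(\frac{mS}{NR}+\frac{G(r)}\eps\Big).
\]
We have $G(0)\le\ln3$ and $r_0^2/\eps\le400$. By Gr\"onwall's inequality,
\[
G(r_0)\le C\big(1+\rho S/\log(1/\eps)\big).
\]
Since $\Lambda\ge0$, with probability at least $1/2$ over $\vartheta$ we have $\Lambda(r_0\vartheta)\le2G(r_0)$. With probability at least $0.45$, the pair is $\eps$-far as well. So~\eqref{eq:fixed} gives $3\delta\ge0.45e^{-2G(r_0)}$, which proves the claim.
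\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $m\le n/8000$, use Proposition~\ref{prop:sparse} and $S\ge\log n$. Now assume $m>n/8000$. Proposition~\ref{prop:simple} gives $L\le Cn\min\{\rho,\rho^2\}$, which accounts for the terms $n$ and $m$ in the minimum.

Consider the term involving $S$. If $\eps>1/64$, then $\rho\ge c$ and the logarithm is bounded, so Proposition~\ref{prop:simple} suffices. Suppose $\eps\le1/64$. A tester may ignore samples, so at the cost of a constant factor we may assume $m\ge16n$. If $\rho\le1$, use Proposition~\ref{prop:forward}. If $\rho>1$, use Proposition~\ref{prop:reverse} and $S\ge\log(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal L=\log(2+\eps^{-4}\min\{1,L/S\})$, so that $k=S/\mathcal L$.

\emph{Necessity.} Theorem~\ref{thm:lb} bounds $L$ by a constant multiple of each of $m\rho^2$, $n\rho^2$ and $n\rho$. These bounds give the first two terms of $F$. The theorem also gives $\rho^2\ge cL/S$. Therefore
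\[
\min\{m/n,\eps^{-2}\}^2=\eps^{-4}\min\{1,\rho^2\}\ge c\,\eps^{-4}\min\{1,L/S\},
\]
and the logarithm in Theorem~\ref{thm:lb} is at least $c\mathcal L$. Using the theorem once more, $\min\{\rho,\rho^2\}\ge cL/k$. Hence $\rho\ge c(\sqrt{L/k}+L/k)$, which is the last term of $F$.

\emph{Sufficiency.} Apply Proposition~\ref{prop:ub} with $\lceil L\rceil$ and $k_0=\lfloor c_0k\rfloor$, for a small absolute constant $c_0$. Since $\mathcal L\le4\log(n/\eps)$, we have $k_0\ge1$ once the constant in the hypothesis on $S$ is large. The tester uses $O(F(n,\eps,L,k))$ samples. Moreover,
\[
\Phi(\eps,\lceil L\rceil,k_0)\le c_0k\big(\mathcal L+\log(2\mathcal L/c_0)\big)\le c_0\big(2+\log(2/c_0)\big)S.
\]
Choose $c_0$ small, and then the constant in the hypothesis large. The total memory is then at most $S$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMN} A.~Andoni, T.~Malkin and N.~Shekel Nosatzki. Two party distribution testing: communication and security. ICALP 2019. arXiv:1811.04065.

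\bibitem{BHO} L.~P.~Barnes, Y.~Han and A.~\"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21, 2020.

\bibitem{BFR} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D.~Smith and P.~White. Testing that distributions are close. FOCS 2000.

\bibitem{BOS} T.~Berg, O.~Ordentlich and O.~Shayevitz. On the memory complexity of uniformity testing. COLT 2022. arXiv:2206.09395.

\bibitem{BGIKS} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff and M.~Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. Allerton 2008.

\bibitem{BGW} M.~Braverman, S.~Garg and D.~P.~Woodruff. The coin problem with applications to data streams. FOCS 2020.

\bibitem{CY} C.~L.~Canonne and J.~Q.~Yang. Simpler distribution testing with little memory. SOSA 2024. arXiv:2311.01145.

\bibitem{CDVV} S.-O.~Chan, I.~Diakonikolas, G.~Valiant and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014. arXiv:1308.3946.

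\bibitem{DGKPP} I.~Diakonikolas, T.~Gouleakis, D.~M.~Kane, J.~Peebles and E.~Price. Optimal testing of discrete distributions with high probability. STOC 2021.

\bibitem{DGKR} I.~Diakonikolas, T.~Gouleakis, D.~M.~Kane and S.~Rao. Communication and memory efficient testing of discrete distributions. COLT 2019. arXiv:1906.04709.

\bibitem{DK} I.~Diakonikolas and D.~M.~Kane. A new approach for testing properties of discrete distributions. FOCS 2016.

\bibitem{DR} D.~Dubhashi and D.~Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13, 1998.

\bibitem{GHPS} S.~Garg, J.~Hastings, C.~Pabbaraju and V.~Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.

\bibitem{GHP} P.~R.~Gerber, Y.~Han and Y.~Polyanskiy. Minimax optimal testing by classification. COLT 2023.

\bibitem{New} I.~Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.} 39, 1991.

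\bibitem{Pan} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory} 54, 2008.

\bibitem{Val} P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{WWD} Z.~Wu, Z.~Wang and M.~Deng. The cost of working memory in streaming mean estimation. arXiv:2610.39540.

\end{thebibliography}

\appendix
\section{Hash functions for concentrated differences}

The following lemma combines the usual random construction of an unbalanced expander with the $\ell_1$ argument of~\cite{BGIKS}. For a map $f$ on $[n]$ and a vector $x$, let $f(x)$ be the vector whose $a$th coordinate is $\sum_{f(i)=a}x_i$.

\begin{lemma}\label{lem:hash}
Let $1\le L\le n$ be an integer and $d=10+\lceil\log(n/L)\rceil$. There are maps $f_1,\dots,f_d:[n]\to[2^{20}L]$ such that every $L$-concentrated $x$ satisfies $\max_r\|f_r(x)\|_1\ge\|x\|_1/2$.
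\end{lemma}

\begin{proof}
Choose the maps uniformly at random. For a set $E$ of size $s\le L$, expose the $ds$ values $f_r(i)$, $i\in E$, one at a time. Call $(i,r)$ a \emph{repeat} if $f_r(i)$ equals an earlier value of $f_r$. The number of repeats is $\sum_r(s-|f_r(E)|)$, whatever the order of exposure.

Each exposure is a repeat with conditional probability at most $s/(2^{20}L)$. So at least $ds/10$ repeats occur with probability at most
\[
2^{ds}\Big(\frac s{2^{20}L}\Big)^{ds/10}\le\Big(2^{-d}\,\frac sL\Big)^s.
\]
There are at most $(en/s)^s$ sets of size $s$, and $\sum_{s\ge1}(2^{-d}en/L)^s<1$. We may therefore fix maps for which every set of size $s\le L$ has at most $ds/10$ repeats.

Let $y$ be the restriction of $x$ to its $L$ largest coordinates, and expose these in order of decreasing absolute value. The first $s$ of them have at most $ds/10$ repeats. Summation by parts then gives
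\[
\sum_{(i,r)\text{ repeat}}|y_i|\le\frac d{10}\|y\|_1.
\]
By the triangle inequality within each bucket,
\[
\|f_r(y)\|_1\ge\|y\|_1-2\sum_{i:\,(i,r)\text{ repeat}}|y_i|.
\]
Hence some $r$ has $\|f_r(y)\|_1\ge0.8\|y\|_1$. For this $r$,
\[
\|f_r(x)\|_1\ge0.8\|y\|_1-\|x-y\|_1\ge(0.72-0.1)\|x\|_1\ge\|x\|_1/2.\qedhere
\]
\end{proof}

\end{document}
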